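\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\providecommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Gal}{Gal}

\title{Differences of Mahler measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every real algebraic integer is the difference of the Mahler measures of two algebraic numbers of its own degree. Drungilas and Dubickas obtained this in degree at most three and left the general case open. We also prove that every finite set of real algebraic integers has a translate consisting of Mahler measures of monic integer polynomials with constant term $\pm1$.
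\end{abstract}

\maketitle

\section{Introduction}
We regard all algebraic numbers as complex numbers. The \emph{Mahler measure} of a nonzero polynomial $f(x)=a(x-\alpha_1)\cdots(x-\alpha_n)\in\Z[x]$ is
\[
M(f)=\abs{a}\prod_{i=1}^n\max\{1,\abs{\alpha_i}\}.
\]
For an algebraic number $\alpha$ we put $M(\alpha)=M(f)$, where $f$ is the minimal polynomial of $\alpha$ over $\Z$. Let $\cM$ be the set of all the numbers $M(\alpha)$. For example, a \emph{Pisot number} is an algebraic integer $\theta>1$ whose other conjugates lie in the open unit disc, and such a number belongs to $\cM$ because $M(\theta)=\theta$.

No simple description of $\cM$ is known. Adler and Marcus \cite{AdlerMarcus} observed that each of its elements is a Perron number, that is, a positive algebraic integer which exceeds the absolute values of its other conjugates. Boyd \cite{Boyd} showed that the converse fails even for units. Dixon and Dubickas \cite{DixonDubickas} made a systematic study of both $\cM$ and the larger set obtained by allowing reducible polynomials, and Schinzel \cite{Schinzel} examined the measures lying in a quadratic field.

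Our subject is the additive structure of $\cM$. Dubickas \cite{DubickasGroups} proved that $\cM$ is not closed under addition, but that it generates the additive group of all real algebraic integers. He also showed that every positive algebraic number is a quotient of just two elements of $\cM$. The additive counterpart of the last statement was taken up by Drungilas and Dubickas \cite{DrungilasDubickas}. They proved that a real algebraic integer $\gamma$ of degree $d$ can be written as
\[
\gamma=M(P)-b\,M(Q),
\]
where $P,Q\in\Z[x]$ are irreducible of degree $d$ and $b$ is a positive integer. For $d\leq3$ they could take $b=1$. The number $b\,M(Q)$ is the measure of the polynomial $bQ$, but $bQ$ is not a minimal polynomial when $b>1$. For $d\geq4$ their result therefore leaves open whether $\gamma$ is a difference of two elements of $\cM$. More recently, Dubickas \cite{DubickasSalem} showed that Salem numbers are such differences.

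Our first theorem settles the problem. We leave aside rational $\gamma$, since $M(n)=n$ for every positive integer $n$.

\begin{thm}\label{thm:difference}
Let $K\subset\R$ be a number field of degree $d\geq2$, and let $\gamma$ be an algebraic integer in $K$. There are infinitely many pairs $(\alpha,\theta)$ such that $\Q(\alpha)=\Q(\theta)=K$, the number $\theta$ is a Pisot number, and
\[
\gamma=M(\alpha)-M(\theta).
\]
If $d\geq3$, then $\alpha$ can be required to be an algebraic integer.
\end{thm}

Thus one can always take $b=1$, and for $d\geq3$ one can also take $P$ and $Q$ monic. The last assertion is false for $d=2$; see Remark \ref{rmk:quadratic}. By passing to a larger real field, however, we see that every real algebraic integer is the difference of the measures of two algebraic integers. In Proposition \ref{prop:translates} we prove more generally that $\cM$ contains a translate of every finite set of real algebraic integers.

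The proof of Theorem \ref{thm:difference} relies on numbers whose minimal polynomials have a large leading or constant coefficient. The problem becomes more rigid if both coefficients must be $\pm1$. The measures are then units, so writing $\gamma\neq0$ as a difference of two of them means solving a unit equation, and by Siegel's theorem any one number field contains only finitely many solutions. These measures are of interest in dynamics: a matrix in $\mathrm{GL}_n(\Z)$ with characteristic polynomial $f$ acts on the torus $\R^n/\Z^n$ with topological entropy $\log M(f)$. Our second theorem shows that they too contain every finite pattern.

\begin{thm}\label{thm:units}
Let $\gamma_1,\ldots,\gamma_k$ be real algebraic integers. There are arbitrarily large real algebraic integers $\beta$ such that
\[
\beta+\gamma_j=M(P_j)\qquad(1\leq j\leq k),
\]
where each $P_j\in\Z[x]$ is monic, has constant term $\pm1$, has no root on the unit circle, and is a product of two irreducible polynomials. The degrees of the $P_j$ are bounded independently of $\beta$.
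\end{thm}

Taking companion matrices, we find that every real algebraic integer has the form $e^{h(A)}-e^{h(B)}$, where $A$ and $B$ are hyperbolic toral automorphisms and $h$ denotes topological entropy. Moreover, the numbers $e^{h(A)}$ contain arbitrarily long arithmetic progressions whose common difference is any prescribed real algebraic integer. We do not know whether the polynomials in Theorem \ref{thm:units} can be taken irreducible, even for $k=2$.

The main tool in both proofs is Dirichlet's unit theorem, which we use to prescribe the conjugates of a Mahler measure. For Theorem \ref{thm:units} we construct $k$ measures of units in a cyclic field, such that no embedding makes two of them small. We then correct these measures by Pisot units until their differences are exactly the given ones.

\section{Preliminaries}
For a number field $K\subset\R$ we write $\cO_K$ for its ring of integers and $\Sigma_K$ for the set of its embeddings into $\C$. The inclusion is denoted by $\id$, and $\Sigma_K'=\Sigma_K\setminus\{\id\}$. Embeddings act on polynomials through their coefficients. A family $(z_\sigma)$ of numbers, polynomials or subsets of $\C$, indexed by $\Sigma_K$ or $\Sigma_K'$, is called \emph{symmetric} if $z_{\bar\sigma}=\overline{z_\sigma}$ for every $\sigma$.

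An element $\alpha\in K$ generates $K$ if and only if $\sigma(\alpha)\neq\alpha$ for all $\sigma\in\Sigma_K'$. For such $\alpha$, the relation between the Mahler measure and the Weil height \cite[\S1.6]{BombieriGubler} reads
\begin{equation}\label{eq:measure}
M(\alpha)=N(\fd)\prod_{\sigma\in\Sigma_K}\max\{1,\abs{\sigma(\alpha)}\},
\qquad \fd=\{x\in\cO_K: x\alpha\in\cO_K\}.
\end{equation}
In particular, if $\theta\in\cO_K$ satisfies $\theta>1$ and $\abs{\sigma(\theta)}<1$ for all $\sigma\in\Sigma_K'$, then $\theta$ is a Pisot number generating $K$.

The next three lemmas are standard. We record them in the form that we need.

\begin{lemma}\label{lem:dirichlet}
Let $U$ be a subgroup of finite index in $\cO_K^*$. There is a constant $B>0$ such that, for every symmetric family $(x_\sigma)_{\sigma\in\Sigma_K}$ of real numbers with sum zero, some $u\in U$ satisfies
\[
\bigl\lvert\log\abs{\sigma(u)}-x_\sigma\bigr\rvert\leq B\qquad(\sigma\in\Sigma_K).
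\]
\end{lemma}
\begin{proof}
By Dirichlet's unit theorem, the vectors $(\log\abs{\sigma(u)})_\sigma$ with $u\in U$ form a lattice of full rank in the real vector space of these families.
\end{proof}

\begin{lemma}\label{lem:box}
Let $\fa$ be a nonzero ideal of $\cO_K$. There is a constant $C>0$ with the following property. If $(z_\sigma)_{\sigma\in\Sigma_K}$ and $(r_\sigma)_{\sigma\in\Sigma_K}$ are symmetric families, with $z_\sigma\in\C$, $r_\sigma>0$ and $\prod_\sigma r_\sigma\geq C$, then some $\alpha\in\fa$ satisfies
\[
\abs{\sigma(\alpha)-z_\sigma}<r_\sigma\qquad(\sigma\in\Sigma_K).
\]
\end{lemma}
\begin{proof}
The ideal $\fa$ embeds as a lattice of full rank in the space of symmetric families of complex numbers. Hence there is $R>0$ such that each of these families is within $R$ of a lattice point in the maximum norm. Put $d=[K:\Q]$ and $r=(\prod_\sigma r_\sigma)^{1/d}$. Lemma \ref{lem:dirichlet} provides a unit $u$ with $\abs{\sigma(u)}\leq e^Br_\sigma/r$ for all $\sigma$. Choose $\xi\in\fa$ with $\abs{\sigma(\xi)-z_\sigma/\sigma(u)}\leq R$ for all $\sigma$. Then $\alpha=u\xi$ satisfies
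\[
\abs{\sigma(\alpha)-z_\sigma}\leq Re^Br_\sigma/r,
\]
so we may take $C=(2Re^B)^d$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $\fa$ be a nonzero ideal of $\cO_K$, let $\xi\in\cO_K$, let $\delta>0$, and let $(z_\sigma)_{\sigma\in\Sigma_K'}$ be a symmetric family of complex numbers. Every sufficiently long real interval contains an element $\alpha\in\xi+\fa$ such that $\abs{\sigma(\alpha)-z_\sigma}<\delta$ for all $\sigma\in\Sigma_K'$.
\end{lemma}
\begin{proof}
Let $z_{\id}$ be the midpoint of the interval and $r_{\id}$ half its length, and put $r_\sigma=\delta$ for $\sigma\neq\id$. Lemma \ref{lem:box}, applied with the centers $z_\sigma-\sigma(\xi)$, produces $\alpha-\xi$.
\end{proof}

\section{Algebraic integers in fields of degree at least three}
A Mahler measure exceeds $\gamma$ by a Pisot number as soon as it is large and its other conjugates are close to those of $\gamma$. We obtain such measures from algebraic integers with exactly one conjugate inside the unit circle.

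\begin{prop}\label{prop:integers}
Let $K\subset\R$ be a number field of degree $d\geq3$, and let $\gamma\in\cO_K$. There are generators $\alpha\in\cO_K$ of $K$, with $M(\alpha)$ arbitrarily large, for which $M(\alpha)-\gamma$ is a Pisot number generating $K$.
\end{prop}
\begin{proof}
For $\sigma\in\Sigma_K'$ put $c_\sigma=\sigma(\gamma)$ if $\gamma\neq0$, and $c_\sigma=1/4$ if $\gamma=0$. Let $c=\prod_{\sigma\in\Sigma_K'}\abs{c_\sigma}>0$. Fix $\delta\in(0,1)$ so small that
\begin{equation}\label{eq:delta}
\abs{c_\sigma}\cdot\abs{\frac{\prod_{\tau\in\Sigma_K}\abs{1+e_\tau}}{1+e_\sigma}-1}<\frac12\qquad(\sigma\in\Sigma_K')
\end{equation}
for all complex numbers $e_\tau$ with $\abs{e_\tau}<\delta$. For $T>0$ consider the symmetric family
\[
z_{\id}=cT^{2-d},\qquad z_\sigma=T/c_\sigma\quad(\sigma\in\Sigma_K').
\]
We have $\prod_{\sigma\in\Sigma_K}\abs{z_\sigma}=T$, so the radii $r_\sigma=\delta\abs{z_\sigma}$ have product $\delta^dT$. For large $T$, Lemma \ref{lem:box} therefore gives $\alpha\in\cO_K$ with
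\[
\sigma(\alpha)=z_\sigma(1+e_\sigma),\qquad\abs{e_\sigma}<\delta\qquad(\sigma\in\Sigma_K).
\]
Since $d\geq3$, for large $T$ we have $0<\alpha<1<\abs{\sigma(\alpha)}$ for all $\sigma\in\Sigma_K'$. Hence $\alpha$ generates $K$, and
\[
M(\alpha)=\frac n\alpha\in\cO_K,\qquad\text{where}\quad
n=\abs{N_{K/\Q}(\alpha)}=T\prod_{\tau\in\Sigma_K}\abs{1+e_\tau}.
\]
As $n$ is a rational integer, for $\sigma\in\Sigma_K'$ we get
\[
\sigma(M(\alpha))=\frac{n}{\sigma(\alpha)}=c_\sigma\,\frac{\prod_{\tau}\abs{1+e_\tau}}{1+e_\sigma}.
\]
By \eqref{eq:delta}, the algebraic integer $\theta=M(\alpha)-\gamma$ satisfies $\abs{\sigma(\theta)}<1$ for all $\sigma\in\Sigma_K'$. Finally, $M(\alpha)\geq(1-\delta)^{d-1}T^{d-1}/c$ tends to infinity with $T$. Thus $\theta>1$ for large $T$, and $\theta$ is a Pisot number generating $K$.
\end{proof}

\begin{rmk}\label{rmk:quadratic}
The number $\gamma=4+\sqrt2$ is not the difference of the measures of two quadratic algebraic integers. Indeed, each such measure is a positive integer or a quadratic Pisot number. Irrational elements of different quadratic fields have a difference of degree four, so both measures would lie in $\Q(\sqrt2)$. Denote conjugation in this field by a prime. If both measures are irrational, then $\abs{\gamma'}<2$. If $\gamma=\theta-n$, with $\theta$ a quadratic Pisot number and $n$ a positive integer, then $\gamma'<0$. If $\gamma=n-\theta$, then $\gamma'>\gamma$. Each case contradicts $2<\gamma'<\gamma$.
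\end{rmk}

\section{Translates of finite sets in a fixed field}
If denominators are allowed, we can treat quadratic fields as well, and any finite number of translates at once. The device is to divide by a rational integer which separates the largest conjugate from the others. It also underlies Schinzel's criterion for quadratic measures \cite{Schinzel}.

\begin{prop}\label{prop:translates}
Let $K\subset\R$ be a number field of degree at least two, and let $\gamma_1,\ldots,\gamma_k\in\cO_K$. There are arbitrarily large Pisot numbers $\theta$ generating $K$ such that each $\theta+\gamma_j$ is the Mahler measure of a generator of $K$.
\end{prop}
\begin{proof}
Infinitely many rational primes split completely in $K$. Choose distinct such primes $p_1,\ldots,p_k$ with
\[
p_j>1+\max_{\sigma\in\Sigma_K}\abs{\sigma(\gamma_j)},
\]
and let $\fp_j$ be a prime ideal above $p_j$. By the Chinese remainder theorem there is $\xi\in\cO_K$ such that, for every $j$,
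\[
\xi+\gamma_j\equiv1\pmod{\fp_j},\qquad \xi+\gamma_j\equiv0\pmod{p_j\fp_j^{-1}}.
\]
By Lemma \ref{lem:approx}, the class $\xi+p_1\cdots p_k\cO_K$ contains arbitrarily large $\theta$ with $\abs{\sigma(\theta)}<1$ for all $\sigma\in\Sigma_K'$. Put $\alpha_j=(\theta+\gamma_j)/p_j$. For large $\theta$ we have
\[
\alpha_j>1>\abs{\sigma(\alpha_j)}\qquad(\sigma\in\Sigma_K'),
\]
so $\alpha_j$ generates $K$. The congruences show that the ideal $\fd$ attached to $\alpha_j$ in \eqref{eq:measure} is $\fp_j$, which has norm $p_j$. Therefore $M(\alpha_j)=p_j\alpha_j=\theta+\gamma_j$.
\end{proof}

\section{Measures of units in cyclic fields}
We turn to Theorem \ref{thm:units}. In a cyclic field, the conjugates of $M(w)$ are obtained by shifting the set of large conjugates of the unit $w$, and Dirichlet's theorem lets us prescribe that set. This technique appears in the work of Fili, Pottmeyer and Zhang \cite{FPZ} on iterated Mahler measures, where the set is an interval in the cyclic group. We need sets which meet all of their own translates.

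\begin{lemma}\label{lem:sets}
Let $k\geq2$. For every sufficiently large prime $p$ there are pairwise disjoint sets $S_1,\ldots,S_k\subset(\Z/p\Z)\setminus\{0\}$ such that $S_j\cap(S_j+t)\neq\emptyset$ for all $j$ and all $t\in\Z/p\Z$.
\end{lemma}
\begin{proof}
Assign each nonzero residue to one of the $k$ sets, uniformly and independently at random. For $t\neq0$, the pairs $\{(2i-1)t,2it\}$ with $1\leq i\leq(p-1)/2$ are disjoint and avoid $0$. The probability that none of them is contained in $S_j$ is $(1-k^{-2})^{(p-1)/2}$. For large $p$ we have $kp(1-k^{-2})^{(p-1)/2}<1$, so some assignment works for every $j$ and every $t\neq0$. Its sets are nonempty, which covers $t=0$.
\end{proof}

\begin{prop}\label{prop:cyclic}
Let $k\geq2$ and $D>1$. There are a number field $E\subset\R$ and units $w_1,\ldots,w_k\in E$, with no conjugates on the unit circle, whose measures $\eta_j=M(w_j)$ are units of $E$ satisfying the following conditions:
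\begin{enumerate}[label=(\roman*)]
\item $\eta_j>D$ for every $j$;
\item for each $\sigma\in\Sigma_E$ there is at most one $j$ with $\abs{\sigma(\eta_j)}\leq D$.
\end{enumerate}
\end{prop}
\begin{proof}
Take an odd prime $p$ and sets $S_j$ as in Lemma \ref{lem:sets}. Let $E/\Q$ be cyclic of degree $p$, for instance a subfield of the $q$th cyclotomic field for a prime $q\equiv1\pmod p$. Being Galois of odd degree, $E$ is totally real. Fix a generator $\rho$ of $\Gal(E/\Q)$.

Fix $j$, and define real numbers $x_s$ for $s\in\Z/p\Z$ by
\[
x_s=p\quad(s\in S_j),\qquad x_s=-1\quad(s\notin S_j\cup\{0\}),\qquad x_0=-\sum_{s\neq0}x_s.
\]
As $S_j$ is nonempty, $x_0\leq-1$. Let $B$ be the constant of Lemma \ref{lem:dirichlet} for $\cO_E^*$, and take $L>pB+\log D$. There is a unit $w_j\in E$ with
\[
\bigl\lvert\log\abs{\rho^s(w_j)}-Lx_s\bigr\rvert\leq B\qquad(s\in\Z/p\Z).
\]
Then $\abs{\rho^s(w_j)}>1$ for $s\in S_j$, and $\abs{\rho^s(w_j)}<1$ for all other $s$. In particular $w_j$ is irrational, so it has degree $p$, and
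\[
\eta_j=M(w_j)=\pm\prod_{s\in S_j}\rho^s(w_j)\in\cO_E^*.
\]

Suppose that $t\notin-S_j$. The set $S_j+t$ then avoids $0$, and it contains an element of $S_j$. It follows that $\sum_{s\in S_j}x_{s+t}\geq p-(\abs{S_j}-1)\geq1$, and hence
\[
\log\abs{\rho^t(\eta_j)}\geq L-pB>\log D.
\]
The sets $-S_1,\ldots,-S_k$ do not contain $0$, which gives (i), and they are pairwise disjoint, which gives (ii).
\end{proof}

\section{Polynomials with unit values}
We next construct algebraic integers $\beta$ for which all the numbers $\beta+\gamma_j$ are units, while keeping control of every other conjugate of $\beta$. The first step of the proof below is a special case of the local--global principle for algebraic integers of Cantor and Roquette \cite{CantorRoquette} and Rumely \cite{Rumely}. We give a direct argument for it.

\begin{prop}\label{prop:polynomial}
Let $F\subset\R$ be a number field of degree at least two, and let $\gamma_1,\ldots,\gamma_k\in\cO_F$ be distinct. Let $(\Omega_\sigma)_{\sigma\in\Sigma_F}$ be a symmetric family of nonempty open convex subsets of $\C$, with $-\gamma_1,\ldots,-\gamma_k\in\Omega_{\id}$. Then there is an integer $m$ such that, for every $T>0$, some monic polynomial $g\in\cO_F[x]$ of degree $m$ has the following properties:
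\begin{enumerate}[label=(\roman*)]
\item $g(-\gamma_j)$ is a unit for every $j$;
\item for $\sigma\in\Sigma_F'$, all roots of $\sigma(g)$ lie in $\Omega_\sigma$;
\item $g$ has a real root $\beta>T$, and its other $m-1$ roots lie in $\Omega_{\id}$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\Pi(x)=\prod_j(x+\gamma_j)$ and $\Delta=\prod_{i<j}(\gamma_i-\gamma_j)$. Let $F_\sigma$ denote $\R$ if $\sigma$ is real, and $\C$ otherwise.

\emph{Step 1: a polynomial satisfying (i) and (ii).}
If $\sigma$ is real, then $\Omega_\sigma$ is convex and stable under complex conjugation, so it contains a real interval. We can therefore choose a symmetric family of points $\omega_\sigma\in\Omega_\sigma\cap F_\sigma$, for $\sigma\in\Sigma_F'$, with $\omega_\sigma\neq-\sigma(\gamma_j)$ for all $j$. The polynomial $(x-\omega_\sigma)^k$ takes the nonzero value
\[
v_{\sigma,j}=(-\sigma(\gamma_j)-\omega_\sigma)^k
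\]
at $-\sigma(\gamma_j)$. Evaluation at these $k$ distinct points is an affine bijection from the monic polynomials of degree $k$ over $F_\sigma$ to $F_\sigma^k$. By continuity of roots, there is $\varepsilon>0$ with the following property: if $\sigma\in\Sigma_F'$ and $t_1,\ldots,t_k\in F_\sigma$ have absolute value less than $\varepsilon$, then the monic polynomial of degree $k$ with the values $v_{\sigma,j}e^{t_j}$ has all its roots in $\Omega_\sigma$.

Let $U$ be the group of units of $F$ which are congruent to $1$ modulo $\Delta$ and positive under every real embedding. It has finite index in $\cO_F^*$. Let $B$ be the constant of Lemma \ref{lem:dirichlet} for $U$, choose an even integer $n\geq2$ with $n\varepsilon>B+\pi$, and set $m=nk$. For each $j$ there is $a_j\in U$ such that
\[
\bigl\lvert\log\abs{\sigma(a_j)}-n\log\abs{v_{\sigma,j}}\bigr\rvert\leq B\qquad(\sigma\in\Sigma_F').
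\]
Here the coordinate at $\id$ has been used to meet the condition of sum zero in Lemma \ref{lem:dirichlet}. For real $\sigma$, both $\sigma(a_j)$ and $v_{\sigma,j}^n$ are positive. We can thus write
\[
\sigma(a_j)=\bigl(v_{\sigma,j}e^{t_{\sigma,j}}\bigr)^n,\qquad
t_{\sigma,j}\in F_\sigma,\qquad\abs{t_{\sigma,j}}\leq\frac{B+\pi}{n}<\varepsilon,
\]
with $(t_{\sigma,j})_\sigma$ symmetric. Let $f_\sigma$ be the $n$th power of the monic polynomial of degree $k$ with the values $v_{\sigma,j}e^{t_{\sigma,j}}$. Then $(f_\sigma)_{\sigma\in\Sigma_F'}$ is a symmetric family of monic polynomials of degree $m$, the roots of $f_\sigma$ lie in $\Omega_\sigma$, and $f_\sigma(-\sigma(\gamma_j))=\sigma(a_j)$.

Since $a_j\equiv1\pmod\Delta$, the interpolation polynomial
\[
r(x)=1+\sum_{j=1}^k(a_j-1)\prod_{i\neq j}\frac{x+\gamma_i}{\gamma_i-\gamma_j}
\]
lies in $\cO_F[x]$. It has degree less than $k$ and satisfies $r(-\gamma_j)=a_j$. Consequently
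\[
f_\sigma=\sigma(r)+\sigma(\Pi)\,q_\sigma
\]
for a symmetric family of monic polynomials $q_\sigma$ of degree $m-k$. Applying Lemma \ref{lem:approx} to each coefficient other than the leading one, we find a monic $q\in\cO_F[x]$ of degree $m-k$ such that $\sigma(q)$ is as close as we wish to $q_\sigma$ for all $\sigma\in\Sigma_F'$. If the approximation is close enough, then $g_0=r+\Pi q$ satisfies (ii). It satisfies (i) because $g_0(-\gamma_j)=a_j$.

\emph{Step 2: the roots at the identity embedding.}
The polynomial
\[
H(x)=\Pi(x)(x+\gamma_1)^{m-k-1}
\]
is monic of degree $m-1$. For $b\in\cO_F$ put $g=g_0-bH$. This polynomial is monic of degree $m$ and satisfies (i). There is $\delta>0$ such that it also satisfies (ii) whenever $\abs{\sigma(b)}<\delta$ for all $\sigma\in\Sigma_F'$. By Lemma \ref{lem:approx} we may let $b\to+\infty$ under this restriction.

Then $-g/b$ converges to $H$ uniformly on compact sets. By Hurwitz's theorem, $m-1$ roots of $g$, counted with multiplicity, converge to the roots of $H$. These $m-1$ roots are bounded, and for large $b$ they lie in $\Omega_{\id}$. The sum of all roots of $g$ is $b+O(1)$, so the remaining root is $\beta=b+O(1)$. For large $b$ it is the only root of its absolute value, so it is real. This proves (iii).
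\end{proof}

\section{Proofs of Theorems \ref{thm:difference} and \ref{thm:units}}

\begin{proof}[Proof of Theorem \ref{thm:difference}]
Proposition \ref{prop:translates} with $k=1$ gives arbitrarily large Pisot numbers $\theta$ generating $K$ such that $\theta+\gamma=M(\alpha)$ for a generator $\alpha$ of $K$. Since $M(\theta)=\theta$, the first assertion follows. The second follows in the same way from Proposition \ref{prop:integers}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:units}]
We may assume that the $\gamma_j$ are distinct and that $k\geq2$. Choose $D>1$ larger than the absolute value of every conjugate of every difference $\gamma_i-\gamma_j$. Let $E$, $w_j$ and $\eta_j=M(w_j)$ be given by Proposition \ref{prop:cyclic}, and put $F=E(\gamma_1,\ldots,\gamma_k)\subset\R$. For $\sigma\in\Sigma_F$ define
\[
\Omega_\sigma=\bigl\{z\in\C:\abs{z+\sigma(\gamma_j)}<\abs{\sigma(\eta_j)}\text{ for }j=1,\ldots,k\bigr\}.
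\]
This is a symmetric family of open convex sets. For each $\sigma$, part (ii) of Proposition \ref{prop:cyclic} gives an index $i$ such that $\abs{\sigma(\eta_j)}>D$ for all $j\neq i$. Then $-\sigma(\gamma_i)\in\Omega_\sigma$, so $\Omega_\sigma$ is nonempty. By part (i), the set $\Omega_{\id}$ contains every $-\gamma_i$.

Apply Proposition \ref{prop:polynomial} with any positive $T>\max_j(\eta_j-\gamma_j)$, and let $g$ and $\beta$ be the resulting polynomial and root. The number $\beta+\gamma_j$ is a root of the monic polynomial $g(x-\gamma_j)\in\cO_F[x]$, whose constant term is a unit. Therefore
\[
\theta_j=\frac{\beta+\gamma_j}{\eta_j}
\]
is a unit, and $\theta_j>1$ by the choice of $T$.

Let $\tau$ be an embedding of $F(\beta)$ into $\C$ other than the inclusion, and let $\sigma$ be its restriction to $F$. Then $\tau(\beta)$ is a root of $\sigma(g)$, and $\tau(\beta)\neq\beta$ if $\sigma=\id$. By (ii) and (iii) of Proposition \ref{prop:polynomial}, we have $\tau(\beta)\in\Omega_\sigma$. Hence
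\[
\abs{\tau(\theta_j)}=\frac{\abs{\tau(\beta)+\sigma(\gamma_j)}}{\abs{\sigma(\eta_j)}}<1.
\]
So $\theta_j$ is a Pisot unit, and
\[
\beta+\gamma_j=\eta_j\theta_j=M(w_j)M(\theta_j).
\]
Let $P_j$ be the product of the minimal polynomials of $w_j$ and $\theta_j$. It is monic, its constant term is $\pm1$, it has no root on the unit circle, and $M(P_j)=\beta+\gamma_j$. Its degree is at most $[E:\Q]+m[F:\Q]$, which does not depend on $T$. Since $T$ can be taken arbitrarily large, the theorem follows.
\end{proof}

\end{document}
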